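\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\lam}{\lambda}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title[The epidemic threshold of a sparse graph]{The epidemic threshold of the contact process on an arbitrary sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the epidemic threshold of the contact process on every sparse graph. Let $D_k$ be the largest average degree of a connected set of at least $k$ vertices. If the graph has $n$ vertices and bounded arboricity, and $k\gg\log\log n$, then the infection rate needed to survive for time $e^k$ lies between constant multiples of $1/\sqrt{D_k}$ and $\sqrt{\log D_k/D_k}$ whenever $D_k$ is large. Both orders occur. No assumption is made on the maximum degree, on expansion or on randomness.

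The result follows from two estimates that need no sparsity. One bounds the extinction time from below in terms of the boundary of any connected set. The other extends the spectral criterion for extinction to arbitrary weighted networks with locally supercritical regions, and bounds the logarithm of the extinction time by the value of a prize-collecting tree.
\end{abstract}

\maketitle

\section{Introduction}

The contact process, or SIS epidemic, describes an infection that confers no immunity. Infected vertices of a graph recover at rate $1$ and infect each neighbor at rate $\lam$. On a finite graph the infection always disappears, and the basic question is how large $\lam$ must be for this to take a long time.

There are two classical mean-field answers. The first is the ratio of the first two moments of the degrees \cite{PV}. Peterson \cite{Pet} proved the corresponding prediction on the complete graph with random vertex weights. On sparse power-law random graphs it is false \cite{BBCS,CD}. The second answer is the inverse of the spectral radius \cite{CP10}. Below this value extinction is fast on every graph \cite{GMT}, but the converse fails. A single vertex of large degree can dominate the spectrum without keeping the infection alive for long.

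Much is known for particular random graphs. For example, the configuration model has an extinction phase exactly when the degrees have an exponential moment \cite{BNNS,HD1}. Less is known for general graphs. If $\lam$ exceeds the critical value of $\mathbb Z$, survival is exponentially long on connected graphs of bounded degree \cite{MMVY}, and almost exponentially long on all connected graphs \cite{SV}. On infinite graphs the critical rate is at most a constant times the percolation threshold when the latter is small \cite{JLM}, but percolation does not detect reinfection around hubs. The work closest to ours is that of M\'enard and Singh \cite{MS}. They give a sufficient condition for extinction in terms of a procedure that merges nearby hubs. Castellano and Pastor-Satorras \cite{CP20} used this procedure to predict thresholds of networks. We are not aware of earlier two-sided estimates that identify a small threshold on all sparse graphs.

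In this paper we give such an estimate. The threshold is governed by neither mean-field quantity, but by the heaviest large connected set, a greedy lattice animal in the sense of \cite{CGGK}.

\subsection{Description of the Model}
Let $V$ be a set of $n$ vertices with symmetric rates $\lam_{xy}\ge0$, where $\lam_{xx}=0$. The pairs with positive rate are the edges. An infected vertex $x$ recovers at rate $1$ and infects $y$ at rate $\lam_{xy}$. On an unweighted graph every edge has rate $\lam$. We write $\eta_t$ for the infected set, $P^A$ for the law with $\eta_0=A$, and $\tau$ for the extinction time. Unless stated otherwise, $\eta_0=V$.

A graph is \emph{$\kappa$-sparse} if its edges can be oriented with all out-degrees at most $\kappa$. This holds if the arboricity or the degeneracy is at most $\kappa$. Trees, planar graphs and preferential attachment graphs with a fixed number of edges per new vertex are examples. For a connected graph and an integer $1\le k\le n$, let
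\[
 D_k=\max\Big\{\frac1{|S|}\sum_{x\in S}\deg x:\ S\text{ is connected and }|S|\ge k\Big\}.
\]
Degrees are taken in the whole graph. We write $\partial S$ for the set of vertices outside $S$ that have a neighbor in $S$.

\subsection{Main Results}
The following heuristic explains the role of $D_k$. A star with $d$ leaves holds the infection for time $\exp(c\lam^2d)$. If several stars reinfect one another, they must fail together, so their lifetimes multiply. Each connecting edge divides the product by a factor between a constant and a power of $1/\lam$. Ideas of this kind appear in \cite{MS} and in strong-disorder renormalization \cite{HIV}. They suggest that a connected set $S$ contributes about $\lam^2\sum_{x\in S}\deg x$ to $\log\tau$, less a cost proportional to $|S|$. Our main theorem confirms the resulting prediction.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following hold for every connected $\kappa$-sparse graph on $n\ge2$ vertices and every $1\le k\le n$.
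\begin{enumerate}[(i)]
\item If $\lam\le c/\sqrt{\kappa D_k}$, then $E\tau\le Ce^{k/4}\log(2n)$.
\item If $C\sqrt{\kappa\log(2D_k)/D_k}\le\min\{\lam,1/3\}$, then $E\tau\ge e^{2k}$.
\end{enumerate}
\end{thm}

Let $\lam_k=\sup\{\lam:E\tau\le e^k\}$. Taking $k$ to be a multiple of $\log n$ gives the threshold for survival beyond a given power of $n$. Taking $k$ proportional to $n$ gives the threshold for exponential survival.

\begin{cor}\label{cor}
Along any sequence of connected graphs with $\kappa$ fixed, $D_k\to\infty$ and $k/\log\log n\to\infty$,
\[
 \frac{c_\kappa}{\sqrt{D_k}}\le\lam_k\le C_\kappa\sqrt{\frac{\log D_k}{D_k}}
\]
for all large $n$. If instead $\kappa=D_k^{o(1)}$, then $\lam_k=D_k^{-1/2+o(1)}$.
\end{cor}

\begin{rem}
Since $P(\tau\le t)\le t/E\tau$ \cite[Lemma 4.5]{MMVY}, both parts of Theorem \ref{main} give statements with high probability. Note also that $D_1$ is the maximum degree, so the spectral radius lies between $\sqrt{D_1}$ and $2\sqrt{\kappa D_1}$. The spectral prediction is thus the case $k=1$ of the correct formula.
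\end{rem}

The logarithm cannot be removed from a formula that involves only $D_k$.

\begin{prop}\label{sharp}
There are sequences of trees as in Corollary \ref{cor} with $\lam_k\asymp1/\sqrt{D_k}$, and others with $\lam_k\asymp\sqrt{\log D_k/D_k}$.
\end{prop}

Theorem \ref{main} follows from two more general results. The first holds on every graph.

\begin{thm}\label{lower}
There is an absolute constant $C$ such that for every finite graph, every nonempty connected set $S$ and every $\lam\le1/3$,
\[
 \log E\tau\ge\frac{\lam^2}{200}|\partial S|-C|S|\log(1/\lam).
\]
\end{thm}

The second holds for arbitrary symmetric rates. It allows us to repair a failure of the spectral condition by giving weights to the offending vertices. Any room that is left in the condition may be spent on edge lengths.

\begin{thm}\label{upper}
For every $\theta<1$ there is a constant $C_0$ with the following property. Suppose that vertex weights $\mu_x\ge1$ and symmetric edge lengths $\ell_{xy}\ge0$ satisfy
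\begin{equation}\label{spec}
 \bigg\|\Big(\frac{\lam_{xy}\,e^{\ell_{xy}}}{\sqrt{\mu_x\mu_y}}\Big)_{x,y\in V}\bigg\|_{2\to2}\le\theta.
\end{equation}
Let $H=\{x:\mu_x>1\}$, and let
\[
 \Gamma=\max_T\Big(C_0\sum_{x\in T\cap H}\mu_x-\sum_{e\in T}\ell_e\Big),
\]
where $T$ ranges over all subtrees, including single vertices. Then $E\tau\le C_0e^{\Gamma}\log(2n)$.
\end{thm}

\begin{rem}
With $\mu\equiv1$ and $\ell\equiv0$ we recover the criterion of \cite{GMT}, with the sharp constant. For the rates $\lam w_xw_y/n$ this gives logarithmic extinction when $\lam E[w_1^2]<1$, as in \cite{Pet}. We do not know whether the best choice of $(\mu,\ell)$ in Theorem \ref{upper} determines the threshold of every sparse graph up to a constant factor.
\end{rem}

We will use the graphical representation by recovery marks and infection arrows, together with three of its standard consequences \cite{Lig}.
\begin{itemize}
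\item \textbf{Monotonicity.} Deleting edges or initial infections decreases the infected set. The processes restricted to disjoint vertex sets are independent.
\item \textbf{Harris' inequality.} Events that are preserved by deleting arrows and adding recovery marks are positively correlated.
\item \textbf{Self-duality.} $P^{x}(y\in\eta_t)=P^{y}(x\in\eta_t)$.
\end{itemize}

In Section \ref{cells} we show how to build long-lived subtrees from smaller ones. Section \ref{assembly} uses this to prove Theorem \ref{lower}. Theorem \ref{upper} is proved in Section \ref{moats}, by using the moat algorithm of Goemans and Williamson \cite{GW} to organize the infection paths. The remaining results are deduced in Section \ref{threshold}.

\section{Cells, chains and stars}\label{cells}

In this section and the next, $\lam\le1/3$ and we work in a finite tree $\T$. Let $K$ be a sufficiently large absolute integer, and put
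\[
 M=\lceil1/\lam\rceil,\qquad t_j=M^{K^{j+1}}\quad(j\ge-1),\qquad r_j=K^j.
\]
Thus $t_j=t_{j-1}^K$ and $M^{r_j}=t_{j-1}$. We use inequalities such as $t_{j-1}^{100}\le t_j$ without comment.

A subtree $U$ is a \emph{cell of level $j\ge0$ and value $v$} if $|U|\le t_j^2$, $10\log t_j\le v\le t_j^2$, and the process restricted to $U$ has the following property. Call $A\subset U$ \emph{lit} if
\[
 P^A(\tau\le s)\le se^{-v}\quad\text{for all }s\ge1.
\]
Then, from any single infected vertex, the process visits a lit state by time $t_j$ with probability at least $1/t_j$. Also, it infects any prescribed vertex of $U$ by time $t_j$ with probability at least $1/t_j$. Lit states, and the idea of multiplying the lifetimes of disjoint subtrees, come from \cite{SV}.

We will often make $N$ consecutive attempts at some goal. Suppose that each attempt succeeds with conditional probability at least $p$, provided a given process is alive when it starts. Let $\alpha$ be the probability that this process is alive throughout, and $\beta$ the probability of some success. Summing over the first success gives $\beta\ge Np(\alpha-\beta)$, so
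\begin{equation}\label{retry}
 \beta\ge\alpha\,\frac{Np}{1+Np}.
\end{equation}
Moreover, the probability of being alive throughout with no success is at most $(1-p)^N$.

A \emph{part} is a single vertex or a cell, and single vertices have level $-1$. A \emph{chain} is a sequence of disjoint parts in which consecutive parts are adjacent. The first lemma says that crossing a cell costs little more than crossing a vertex, whatever its size.

\begin{lem}\label{chain}
Consider a chain of $L$ parts of level at most $j$. From any vertex of the first part, any prescribed vertex $y$ of the last part is infected within the chain by time $Lt_j^{10}$ with probability at least $M^{-3L}t_j^{-2}$.
\end{lem}

\begin{proof}
Let $a_{-1}=M^{-2}$ and $a_j=a_{j-1}t_j^{-3/t_j}$, so that $M^{-3}\le a_j\le1/4$. We prove the bound $a_j^Lt_j^{-2}$ by induction. For $j=-1$, each step is made within unit time with probability at least $\lam/3\ge M^{-2}$.

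Let $j\ge0$ and $a=a_{j-1}$. We may assume that the chain contains a cell of level $j$. Suppose that $h$ parts precede the first such cell. We apply the induction hypothesis to these parts followed by the entry vertex of the cell, and then light the cell. This has probability at least
\[
 a^{h+1}t_{j-1}^{-2}t_j^{-1}\ge a^ht_j^{-2}.
\]

Now suppose that a cell $U$ of level $j$ is lit. The goal is to light the next cell of level $j$, or to infect $y$ if there is none. Let $h$ be the number of parts of lower level that must be used. An attempt reaches the exit vertex of $U$, crosses these parts, and lights the next cell if required. It can start from any infected vertex of $U$ and takes time at most $(h+3)t_j$. It succeeds with probability at least
\[
 t_j^{-2}a^{h+2}t_{j-1}^{-2}\ge a^ht_j^{-3}.
\]
If $h\ge t_j$, this is at least $a_j^h$ and we make one attempt. If $h<t_j$, we make $t_j^3$ attempts. They take time at most $2t_j^5$, and the process in $U$ lasts that long with probability at least $1/2$. By \eqref{retry} we succeed with probability at least $a^h/4\ge a_j^{h+1}$. Multiplying these bounds and adding the times completes the induction.
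\end{proof}

\begin{lem}\label{merge}
Let $j\ge1$, and let $U$ be a subtree with $|U|\le t_{j-1}^6$. Suppose that $U$ is partitioned into parts of level less than $j$, and that any two parts are joined by a chain of at most $2r_j$ of them. Let $U_1,\dots,U_m$ be some of its cells, with values $v_i$. If
\[
 v:=\sum_{i=1}^m(v_i-\log t_j)\ge10\log t_j,
\]
then $U$ is a cell of level $j$ and value $v$.
\end{lem}

\begin{proof}
Put $t=t_{j-1}^{12}$ and $\Delta=t^7$. Then $m,v\le t$. By Lemma \ref{chain}, from any nonempty state we can infect a prescribed vertex, or light a prescribed $U_i$, within time $t$ with probability at least $1/t$. Let
\[
 \mathcal G=\{A\subset U:P^A(\tau\le\Delta)\le e^{-v}/4\}.
\]
We claim that from any nonempty state, $\mathcal G$ is visited by time $2t^3$ with probability at least $1/(2t)$.

Since $v>0$, we may assume that $v_1>\log t_j$. First light $U_1$, and then wait for time $t^3$. Except with probability $t^3/t_j+me^{-t}\le1/4$, the process in $U_1$ survives and each $U_i$ is lit at some moment of the waiting period. Let $f_i$ be the probability that the process restricted to $U_i$, started from the state at the end of this period, dies within time $\Delta$. By the strong Markov property and monotonicity,
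\[
 E[f_i;\ U_i\text{ was lit during the period}]\le2\Delta e^{-v_i}.
\]
By Markov's inequality, with probability at least $1/2$ we have $f_i\le8m\Delta e^{-v_i}$ for all $i$. Then $\prod_if_i\le e^{-v}/4$, and the state is in $\mathcal G$ because the restricted processes are independent. This proves the claim.

There is room for $t^3$ such attempts in $[1,\Delta]$. So from a state in $\mathcal G$, the process fails to visit $\mathcal G$ during $[1,\Delta]$ with probability at most $e^{-v}/4+e^{-t^2/2}\le e^{-v}/2$. Extinction by time $s\ge1$ requires a failure in one of the first $s+1$ such rounds. Hence every state in $\mathcal G$ is lit.
\end{proof}

Lemma \ref{merge} charges each small cell the logarithm of the time scale of the large one. This is too much when very many cells meet at one vertex. The next lemma charges each of them according to its own level. It also creates cells from ordinary stars.

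\begin{lem}\label{star}
Let $j\ge0$, and let $x$ have degree $d\le t_j$ in $\T$, with $d>t_{j-1}$ if $j\ge1$. Let $U$ be the disjoint union of $x$, of $m$ single neighbors of $x$, and of cells $U_i$ adjacent to $x$ with levels $j_i\le j-2$ and values $v_i$. Put
\[
 v_0=\frac{\lam^2m}{100}+\sum_i(v_i-14\log t_{j_i}),\qquad
 v=v_0-\sqrt d\,\one_{\{j\ge2\}}-3\log t_j.
\]
If $v\ge10\log t_j$, then $U$ is a cell of level $j$ and value $v$.
\end{lem}

\begin{proof}
Clearly $|U|,v\le t_j^2$. Lemma \ref{chain} moves the infection between any two vertices of $U$ within time $3t_{j-1}^{10}$, with probability at least $M^{-9}t_{j-1}^{-2}$. Let $\Delta=t_{j-2}^{13}$ if $j\ge2$, and $\Delta=1$ otherwise. It suffices to show that, starting from $x$, the state at time $\Delta$ is lit with probability at least $1/8$.

Call the components of $U\setminus\{x\}$ branches, and let $y_i$ be the neighbor of $x$ in branch $i$. Call the interval $[q,q+1]$, for integer $q$, \emph{on} if $x$ is infected for at least half of it, and \emph{off} otherwise.

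\emph{Step 1: the probability of a pattern.} Arrows from $x$ matter only while $x$ is infected, and arrows into $x$ only while it is healthy. We may therefore generate them by Poisson clocks that run only at those times and are restarted at each integer. Let $B_{i,q}$ be the event that the clock for $x\to y_i$ rings in its first half unit of running time in $[q,q+1]$, and that $y_i$ has no recovery mark in this interval. Define $B'_{i,q}$ in the same way using $y_i\to x$. Each event has probability
\[
 \rho=e^{-1}(1-e^{-\lam/2})\ge\lam/6.
\]

Fix integers $\sigma\ge h\ge1$ and an on/off pattern for the intervals in $[\sigma-h,\sigma+h]$. Let $\zeta^i$ be the process restricted to branch $i$, empty at time $\sigma-h$, to which $y_i$ is added at time $q+1$ whenever the pattern says on and $B_{i,q}$ occurs. Let $Z_i$ count the $q\ge\sigma$ for which the pattern says off, $y_i\in\zeta^i_q$, and $B'_{i,q}$ occurs. The $Z_i$ are independent of one another and of the number $R$ of recovery marks at $x$ in $[\sigma,\sigma+h]$.

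If the true process follows the pattern, then it contains each $\zeta^i$, and each unit of $\sum_iZ_i$ is a separate reinfection of $x$. So $\sum_iZ_i\le h+R$, and
\begin{equation}\label{pattern}
 P(\text{pattern})\le E[2^{h+R}]\prod_iE2^{-Z_i}=(2e)^h\prod_iE2^{-Z_i}.
\end{equation}
If the intervals just before and just after $\sigma$ are on and off respectively, then every branch satisfies
\begin{equation}\label{leaf}
 E2^{-Z_i}\le1-\rho^2/2\le e^{-\lam^2/100}.
\end{equation}

\emph{Step 2: branches that are cells.} Take $h=\Delta$. Call the pattern \emph{falling} if, for every $g\le\Delta$, at least half of the $g$ intervals before $\sigma$ are on and at least half of the $g$ intervals after $\sigma$ are off. We claim that for a falling pattern and a cell $U_i$, with $t=t_{j_i}$,
\begin{equation}\label{leg}
 E2^{-Z_i}\le t^{14}e^{-v_i}.
\end{equation}

In $U_i$, the process started from $y_i$ is alive at time $t$ with probability at least $1/(2t)$. Thus for $s\le t$ some vertex is infected at time $s/2$ with probability at least $1/(2t^3)$. Self-duality gives $P^{y_i}(y_i\in\eta_s)\ge1/(4t^6)$. It follows that $P^z(y_i\in\eta_t)\ge t^{-8}$ for every $z\in U_i$.

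Let $g=t^{13}$. Choose at least $g/(4t)$ on-intervals in $[\sigma-g,\sigma-t]$, and as many off-intervals in $[\sigma+t,\sigma+g]$, with starting points at least $t+1$ apart. Each chosen on-interval independently leads to a lit state within a further time $t$ with probability at least $\rho/t$. Once $\zeta^i$ has been lit, it dies before time $\sigma+g$ with probability at most $2ge^{-v_i}$. If $\zeta^i_{q-t}\ne\emptyset$, a chosen off-interval starting at $q$ contributes to $Z_i$ with conditional probability at least $\rho t^{-8}$. Hence
\[
 E2^{-Z_i}\le(1-\rho/t)^{g/(4t)}+2ge^{-v_i}+(1-\rho t^{-8}/2)^{g/(4t)}.
\]
Since $\rho\ge t^{-1/2}$ and $v_i\le t^2$, this proves \eqref{leg}.

\emph{Step 3: conclusion.} Start from $x$, and let $F$ be the event that the first $\Delta$ intervals are on. Let $N$ be the number of branches. By \eqref{pattern} and \eqref{leaf} with $h=1$,
\[
 P(F)\ge e^{-1/2}-2e\Delta e^{-\lam^2N/100}\ge1/4.
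\]
Indeed, $\lam^2N/100\ge13\log t_j$ if $j\le1$, while $Nt_{j-2}^2\ge v_0\ge\sqrt d>t_{j-2}^{K/2}$ if $j\ge2$.

Suppose that $F$ occurs and $\tau\le\Delta+s$, where $s\ge1$. Choose $\sigma$ to maximize the number of on-intervals minus the number of off-intervals in $[0,\sigma]$. Then $\Delta\le\sigma\le\Delta+s+1$, and the pattern around $\sigma$ is falling. There are at most $4^\Delta$ patterns, so \eqref{pattern}--\eqref{leg} give
\[
 P(F,\ \tau\le\Delta+s)\le3s\,e^{4\Delta-v_0}\le3e^4t_j^{-3}\,se^{-v}.
\]
Apply Markov's inequality at time $\Delta$ for each $s=2^i$ with $0\le i\le2v$. The probability that $F$ occurs and $P^{\eta_\Delta}(\tau\le s)>se^{-v}/2$ for one of these $s$ is at most $18e^4/t_j\le1/8$. On the rest of $F$, the state $\eta_\Delta$ is lit.
\end{proof}

\section{Arbitrary connected sets}\label{assembly}

\begin{proof}[Proof of Theorem \ref{lower}]
Take a rooted spanning tree of $S$, and attach each vertex of $\partial S$ as a leaf to one of its neighbors in $S$. By monotonicity it is enough to consider the resulting tree $\T$. For $x\in S$, let $m_x$ be the number of leaves attached to $x$, let $d_x$ be its degree in $\T$, and let
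\[
 j(x)=\min\{j\ge0:d_x\le t_j\}.
\]

We will merge parts in stages $j=0,1,2,\dots$. Initially the parts are the single vertices of $S$. The leaves of $x$ are ignored unless they are absorbed into a cell. Some cells are \emph{live}, meaning that their values are still being counted. A live cell is either \emph{active} or \emph{stored} at a vertex. At stage $j$, a vertex $x$ is \emph{closed} if $j(x)\ge j$. Each stage has two steps, except that stage $0$ has only the second.

\emph{Merging step.} Remove the closed vertices and the stored cells. Each remaining component is a tree of parts of level less than $j$. A component with fewer than $r_j$ parts is \emph{short}, and forms a single piece. Any other component is \emph{long}. We cut it into pieces by repeatedly removing a minimal descendant subtree with at least $r_j$ parts, and adding what is finally left to the last piece removed.

Each piece has a central part whose removal leaves subtrees with fewer than $r_j$ parts. The central part has at most $t_{j-1}^2$ vertices, each of degree at most $t_{j-1}$. So the piece has at most $t_{j-1}^2(1+t_{j-1}^3r_j)\le t_{j-1}^6$ vertices, and Lemma \ref{merge} applies to it and its active cells.

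If the value in that lemma is at least $10\log t_j$, the piece becomes a single part and a new live cell. Otherwise its parts are left as they are. In either case its old active cells cease to be live. Suppose that the piece is a short component whose parent is a closed vertex $x$ and which contains the parent of no closed vertex. Then the new cell is stored at $x$. All other new cells are active.

\emph{Opening step.} For each $x$ with $j(x)=j$, apply Lemma \ref{star} to $x$, its $m_x$ leaves, and the cells of level at most $j-2$ stored at $x$. If the value is at least $10\log t_j$, their union becomes a single part and a new active cell. In either case these stored cells cease to be live. The other cells stored at $x$ become active.

We stop after the first merging step at which there is no closed vertex and the whole tree is one short component. At that point there is at most one live cell.

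We now track the quantity
\[
 \Phi=\frac{\lam^2}{100}\sum_{x\text{ not yet opened}}m_x+\sum_{\text{live cells}}\text{value},
\]
which starts at $\lam^2|\partial S|/100$. A piece with $a\ge1$ active cells at stage $j$ reduces $\Phi$ by at most $(a+10)\log t_j$, whether or not it is merged. These active cells have level $j-1$ or $j-2$. Opening $x$ reduces $\Phi$ by at most $13\log t_{j(x)}+\sqrt{d_x}\,\one_{\{j(x)\ge2\}}$, plus $14\log t_i$ for each stored cell of level $i$ that is used. Each cell is used at most once. If $N_j$ cells of level $j$ are created, the total loss is therefore at most
\begin{equation}\label{loss}
 11K^2\sum_jN_j\log t_j+\sum_{x\in S}\Big(13\log t_{j(x)}+\sqrt{d_x}\,\one_{\{j(x)\ge2\}}\Big).
\end{equation}

Let $B_j$ be the number of cells created from long components at stage $j$, with $B_0=B_{-1}=0$. Each of them reduces the number of parts by at least $r_j-1$, so $\sum_jB_jr_j\le2|S|$.

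Let $H_j=|\{x\in S:j(x)\ge j-1\}|$, and consider a short component with an active cell at stage $j$. If this cell did not come from a long component at stage $j-1$, then it came from an opening step, or from a short component that was not stored. In both cases the component contains a vertex counted by $H_j$, or the parent of such a vertex. Including the opening step of stage $j$, we get
\[
 N_j\le B_j+B_{j-1}+3H_j.
\]
Since $\log t_j=Kr_j\log M$, it follows that
\[
 \sum_jN_j\log t_j\le4K^2|S|\log M+6K\sum_{x\in S}\log t_{j(x)}.
\]
If $j(x)=0$, then $\log t_{j(x)}=K\log M$. Otherwise $d_x>M^K$, and
\[
 \log t_{j(x)}+\sqrt{d_x}\le2K\sqrt{d_x}\le2KM^{-K/2}d_x.
\]
Also $\sum_{x\in S}d_x\le2|S|+|\partial S|$. Thus \eqref{loss} is at most
\[
 C'K^4\big(|S|\log M+M^{-K/2}|\partial S|\big)
\]
for an absolute constant $C'$. Since $M\ge3$, we can fix $K$ so that $C'K^4M^{-K/2}\le\lam^2/200$.

If the final value of $\Phi$ is positive, it is the value of a cell. The fully infected state of that cell is lit, so $E\tau\ge e^{\Phi}/4$. If the final value is zero, the same bound holds because $E\tau\ge1$. This proves the theorem.
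\end{proof}

\section{Comparison with a prize-collecting tree}\label{moats}

In this section we prove Theorem \ref{upper}. We call the vertices of $H$ hubs, and write $\mu(S)=\sum_{x\in S}\mu_x$. Choose $u_0\ge12$ so that $\theta':=\theta/(1-3/u_0)<1$, and put
\[
 C_1=\frac1{1-\theta'},\qquad A=200u_0C_1,\qquad u_j=12^ju_0.
\]
A large constant $\Lambda\ge\log144$, depending only on $u_0$, will be chosen below.

\subsection{Blocks and moats}
The following deterministic procedure is a variant of the algorithm in \cite{GW}. It has its own time parameter. It maintains a partition of $V$ into clusters, initially singletons. Hubs start \emph{awake} and all other vertices start asleep. The \emph{core} of a cluster is its set of awake vertices, and the cluster is \emph{active} if its core is nonempty.

Every set $U$ has a width $y_U$, initially zero, which grows at unit speed while $U$ is an active cluster. Two clusters, at least one of them active, merge as soon as an edge $e$ between them satisfies $\sum_{U:\,e\text{ leaves }U}y_U=\ell_e$. Thus we always have
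\begin{equation}\label{pack}
 \sum_{U:\,e\text{ leaves }U}y_U\le\ell_e\quad\text{for every edge }e.
\end{equation}

The \emph{$0$-clusters} are the single hubs, and $\{x\}$ has budget $A\mu_x$. For $j\ge1$, the \emph{$j$-clusters} are the active clusters at time $j\Lambda$, after any mergers at that time. If a $j$-cluster with core $S$ contains continuing $(j-1)$-clusters with budgets $b_1,\dots,b_m$, its budget is
\begin{equation}\label{budget}
 b=\sum_{i=1}^m(b_i-1)+A2^{-j}\mu(S).
\end{equation}
If $b\ge2$, the cluster \emph{continues}. Otherwise its core falls asleep for good. We then call $S$ a \emph{block} of level $j$, and the cluster its \emph{region} $U(S)$. Each non-hub $x$ is a block of level $0$ with region $\{x\}$.

Budgets are nonnegative and the total income is finite, so the procedure ends. The blocks partition $V$. Let $J$ be their largest level. A set that was at some time an active cluster with core contained in the block $S$ is a \emph{moat} of $S$. The following facts are immediate from the construction.

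\begin{enumerate}[(a)]
\item A block $S$ of level $j\ge1$ has $\mu(S)<2^{j+1}/A$, by \eqref{budget}.
\item The total width of the moats of $S$ is at most $2A\Lambda\mu(S)$. Indeed, each unit of budget pays for at most $\Lambda$ units of width.
\item If $S$ has level $j$ and $x\in S$, then the moats of $S$ containing $x$ lie in $U(S)$ and have total width $\Lambda j$.
\item If a moat or the region of $S$ meets another block $S'$, then it contains $U(S')$. Indeed, $S'$ must already have been asleep.
\end{enumerate}

The next lemma is the pruning argument of \cite{GW}.

\begin{lem}\label{prune}
If $C_0\ge6A\Lambda$, then $\Gamma\ge\Lambda J$.
\end{lem}

\begin{proof}
We may assume that $J\ge1$. Let $S$ be a block of level $J$. The edges used for mergers form a spanning tree of $U(S)$, in which each earlier cluster inside $U(S)$ is connected. Repeatedly delete the region of any other block that is left by exactly one edge of the current tree. Let $T\supset S$ be the tree that remains.

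At any time before $\Lambda J$, contracting the clusters turns $T$ into a tree with no inactive leaf. The degrees of the active clusters in this tree therefore sum to at most twice their number. Equality holds in \eqref{pack} on the edges of $T$. Integrating over time gives $\sum_{e\in T}\ell_e\le2Y$, where $Y$ is the total width of the moats that meet $T$.

If a moat of $S'$ meets $T$, then $S'\subset T$, because by (d) a deleted region that meets $S'$ contains $U(S')$. So $Y\le2A\Lambda\mu(T\cap H)$ by (b), while $Y\ge\Lambda J$ by (c). Hence $\Gamma\ge3Y-2Y\ge\Lambda J$.
\end{proof}

\subsection{Decomposing infection paths}
For $z,z'$ in a block $S$, let $p_S(z,z',s)$ be the probability of an infection path inside $U(S)$ from $(z,0)$ to $(z',s)$. For blocks of level $0$ this is $e^{-s}$. The main estimate is the following.

\begin{prop}\label{tail}
If $S$ has level $j\ge1$, then $p_S(z,z',s)\le\exp(1-s/(42u_j))$.
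\end{prop}

We prove this by induction on $j$, together with Lemmas \ref{ears} and \ref{cut} below. Assume that it holds for levels less than $j$.

We cut an infection path into \emph{spells}. A spell that begins in a block $S$ lasts until the end of the last visit to $S$ before the path leaves $U(S)$ or ends. The next spell begins at the next vertex. The arrows that separate spells form the \emph{skeleton} of the path.

Consider a spell in $S$ that ends at $z$, and suppose that the path later leaves $U(S)$. It does so before any further spell in $S$. By (d), the intervening spells stay in $U(S)$, and each of them has both endpoints on the same side of every moat of $S$. So each moat of $S$ containing $z$ is left by an arrow of the skeleton before the next spell in $S$. By (c), these moats have total width $\Lambda$ times the level of $S$.

Fix a $j$-cluster $U$ with core $S$. An \emph{ear} is an infection path that begins with an arrow out of a vertex of $S$, ends with an arrow into $S$, and in between lies in $U\setminus S$. A single arrow within $S$ is an ear. All spells of an ear lie in blocks of level less than $j$, and the ear leaves all their regions. Counting its first and last arrows in the skeleton, \eqref{pack} gives
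\begin{equation}\label{pay}
 \sum_{\text{skeleton arrows }e}\ell_e\ge\Lambda\sum_{\text{spells}}\text{level}.
\end{equation}
If the ear leaves the $(j-1)$-cluster in which it starts, its skeleton also leaves the moats that grew around its starting point before time $(j-1)\Lambda$. We may then add $(j-1)\Lambda$ to the right side of \eqref{pay}. Call a skeleton \emph{wide} if it satisfies this stronger inequality.

For counting purposes, a skeleton is any time-ordered sequence of arrows from $S$ to $S$ that satisfies \eqref{pay}, in which the head of each arrow and the tail of the next lie in one block of level less than $j$ and are joined by an infection path in its region. Let $\nu(ds)$ be the expected number of skeletons of duration in $ds$, per unit of starting time. Put
\[
 \phi_j(s)=e^{s/(21u_j)}(1+s/u_0)^2.
\]

\begin{lem}\label{ears}
We have $\int\phi_j\,d\nu\le C_1\mu(S)$. Wide skeletons contribute at most $e^{-\Lambda(j-1)}C_1\mu(S)$ to this integral.
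\end{lem}

\begin{proof}
For a block $S'$ of level $i<j$, let
\[
 a(S')=\max_{z,z'\in S'}\int_0^\infty p_{S'}(z,z',s)\phi_j(s)\,ds.
\]
If $i=0$, then $a(S')\le(1-3/u_0)^{-1}$. If $i\ge1$, then $u_j\ge12u_i$, and the induction hypothesis gives $a(S')\le C'u_012^{3i}$ with $C'$ absolute. By (a), we can fix $\Lambda$ so that $a(S')\mu(S')\le e^{\Lambda i}$ for all $i\ge1$.

Let $Q(z,z')=a(S')e^{-\Lambda i}$ when $z,z'$ belong to the same block $S'$ of level $i<j$, and let $Q$ vanish otherwise. Let $W=(\lam_{xy}e^{\ell_{xy}})$ and $D=\operatorname{diag}(\mu_x)$. The matrix $Q$ is block diagonal with constant blocks. Together with \eqref{spec}, this gives
\begin{equation}\label{norms}
 \|D^{1/2}QD^{1/2}\|\le(1-3/u_0)^{-1},\qquad\|D^{-1/2}WD^{-1/2}\|\le\theta.
\end{equation}

The spells of a skeleton occupy disjoint time intervals, and $\phi_j$ is submultiplicative. We apply the Mecke formula to the arrows and insert the factor $\exp(\sum\ell_e-\Lambda\sum\text{level})$, which is at least $1$ by \eqref{pay}. This yields
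\[
 \int\phi_j\,d\nu\le\sum_{m\ge0}\langle\one_S,W(QW)^m\one_S\rangle\le\mu(S)\sum_{m\ge0}(\theta')^m=C_1\mu(S).
\]
For wide skeletons the inserted factor is at least $e^{\Lambda(j-1)}$.
\end{proof}

An ear of a $j$-cluster is \emph{short} if its duration is at most $u_j$, and \emph{long} otherwise. Call a time window $[s,s+u_j]$ \emph{blocked} if it is not spanned by any infection path in the cluster that starts and ends in the core and has only short ears. This event depends only on the graphical representation during $[s-u_j,s+2u_j]$, which we extend to negative times.

\begin{lem}\label{cut}
For a $j$-cluster with budget $b$, a given window is blocked with probability at least $e^{-b}$.
\end{lem}

\begin{proof}
For a $0$-cluster the probability is $1-e^{-u_0}\ge e^{-b}$. Let $j\ge1$, and divide the window into four intervals of length $3u_{j-1}$. Consider a continuing $(j-1)$-cluster inside our cluster, with budget $b_i\ge2$. By induction and independence, the middle third of at least one of the four intervals is blocked for it with probability at least
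\[
 1-(1-e^{-b_i})^4\ge e^{-(b_i-1)}.
\]

Call a short ear of the $j$-cluster \emph{new} if it is not a short ear of one of these $(j-1)$-clusters. Its skeleton is then either wide or of duration greater than $u_{j-1}$. By Lemma \ref{ears}, the expected number of such skeletons that start in a given interval of length $2u_j$ is at most
\[
 2u_jC_1\mu(S)\big(e^{-\Lambda(j-1)}+144^{-(j-1)}\big)\le A2^{-j}\mu(S).
\]
Apply Harris' inequality to a fine partition of the possible starting times, and let the mesh tend to zero. This shows that no new ear meets the window with probability at least $\exp(-A2^{-j}\mu(S))$.

If no new ear meets the window, a spanning path with only short ears stays in one $(j-1)$-cluster throughout the window, and uses only short ears of that cluster. So the window is blocked when all the events above occur. Harris' inequality and \eqref{budget} complete the proof.
\end{proof}

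\begin{proof}[Proof of Proposition \ref{tail}]
The region $U(S)$ is a $j$-cluster with budget less than $2$. Divide time into slots of length $u=21u_j$, and each slot into seven intervals of length $3u_j$. Call a slot \emph{open} if none of the seven middle thirds is blocked. Slots are independent, and by Lemma \ref{cut} each is open with probability at most $(1-e^{-2})^7<e^{-1}$.

Consider a path in $U(S)$ from $(z,0)$ to $(z',s)$. Every slot in $[0,s]$ that meets none of its long ears is open. A long ear of duration $r$ meets at most $r/u+2$ slots. The long ears and the slots that they miss occupy disjoint time intervals. Summing over the skeletons of the long ears gives
\[
 p_S(z,z',s)\le e^{-\lfloor s/u\rfloor}\sum_{m\ge0}\frac{(sI)^m}{m!},\qquad
 I=\int_{r>u_j}e^{2+r/u}\,\nu(dr).
\]
By Lemma \ref{ears} and (a),
\[
 I\le e^2C_1\mu(S)144^{-j}\le\frac{e^2}{100u_0}72^{-j}\le\frac1{2u}.
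\]
Hence $p_S(z,z',s)\le e^{1-s/(2u)}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
If $\tau>s$, there is an infection path from $V\times\{0\}$ to $V\times\{s\}$. Cut it into spells. The argument for \eqref{pay} applies, except that moats containing the final vertex may never be left. Each such moat is missed for at most one spell, and their total width is at most $\Lambda J$. So \eqref{pay} holds with $\Lambda J$ subtracted from its right side.

Define $Q$ as in Lemma \ref{ears} with $j=J+1$, and let $u=21u_{J+1}$. The same calculation, with \eqref{norms} and $\mu_x\ge1$, gives
\[
 \int_0^\infty e^{s/u}P(\tau>s)\,ds\le e^{\Lambda J}\sum_{m\ge0}\langle\one,Q(WQ)^m\one\rangle\le2C_1ne^{\Lambda J}.
\]
Thus $Ee^{\tau/u}\le1+2C_1ne^{\Lambda J}$. By Jensen's inequality and $\Lambda\ge\log144$,
\[
 E\tau\le21u_012^{J+1}\log\big(1+2C_1ne^{\Lambda J}\big)\le C_0e^{\Lambda J}\log(2n)
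\]
for $C_0$ large enough. Lemma \ref{prune} finishes the proof.
\end{proof}

\section{Asymptotics of the threshold}\label{threshold}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Give every edge length $1$, and let
\[
 \mu_x=\max\{1,\,16e^2\lam^2\kappa\deg x\}.
\]
Orient the edges with out-degrees at most $\kappa$, and put $\alpha=1/(4e\lam\kappa)$. For any $f:V\to\mathbb R$,
\begin{align*}
 e\lam\sum_{x\to y}2|f_xf_y|&\le e\lam\sum_{x\to y}\big(\alpha f_x^2+\alpha^{-1}f_y^2\big)\\
 &\le\sum_x\Big(\frac14+4e^2\lam^2\kappa\deg x\Big)f_x^2\le\frac12\sum_x\mu_xf_x^2.
\end{align*}
So \eqref{spec} holds with $\theta=1/2$. A connected set with fewer than $k$ vertices extends to one with exactly $k$. Hence every subtree $T$ satisfies $\sum_{x\in T}\deg x\le D_k\max\{|T|,k\}$. If $c$ is small enough, then
\[
 \Gamma\le\max_T\Big(\frac14\max\{|T|,k\}-(|T|-1)\Big)\le\frac k4+1,
\]
and Theorem \ref{upper} applies.

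(ii) By monotonicity we may take $\lam=C\sqrt{\kappa\log(2D_k)/D_k}\le1/3$. For large $C$ this forces $D_k\ge4\kappa$ and $\log(1/\lam)\le\log(2D_k)$. Let $S$ attain the maximum in the definition of $D_k$. The set $S\cup\partial S$ spans at most $\kappa(|S|+|\partial S|)$ edges. Therefore $D_k|S|\le2\kappa(|S|+|\partial S|)$, and so $|\partial S|\ge D_k|S|/(4\kappa)$. If $C'$ is the constant in Theorem \ref{lower}, then for large $C$
\[
 \log E\tau\ge\Big(\frac{C^2}{800}-C'\Big)|S|\log(2D_k)\ge2k.\qedhere
\]
\end{proof}

Corollary \ref{cor} follows at once, since $Ce^{k/4}\log(2n)\le e^k$ for large $n$ under its assumptions.

\begin{proof}[Proof of Proposition \ref{sharp}]
For the first order, we use two known results. The local survival threshold $\lam_2$ of the infinite $D$-ary tree is $O(D^{-1/2})$ \cite{Pem}. For fixed $D$ and $\lam>\lam_2$, the extinction time on the finite $D$-ary tree is exponential in the number of vertices as the height tends to infinity \cite{CMMV}. Take the height large in terms of $D$, and let $k=\lceil\sqrt n\rceil$. Then $D\le D_k\le D+1$ and $\lam_k=O(D^{-1/2})$. The matching bound is in Corollary \ref{cor}.

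For the second order, attach $D$ leaves to each vertex of a path with $k\ge D$ vertices, so that $D\le D_k\le D+2$. (The analogous infinite trees are studied in \cite{HD2}.) Let $\lam=c\sqrt{\log D/D}$, with $D$ large. Give the path vertices weight $\mu=16\lam^2D$ and the leaves weight $1$. Give the path edges length $\log(1/(8\lam))$ and the other edges length $0$. The stars and the path each contribute at most $1/4$ to the norm in \eqref{spec}.

If $c$ is small, then $C_0\mu\le\log(1/(8\lam))$. A subtree with $i\ge1$ path vertices has $i-1$ path edges, so $\Gamma\le C_0\mu\le\log D$. By Theorem \ref{upper}, $E\tau\le C_0D\log(2n)\le e^k$. Thus $\lam_k\ge c\sqrt{\log D/D}$, and the matching bound is again in Corollary \ref{cor}.
\end{proof}

\end{document}
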